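\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Oh{\mathcal{O}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\D{\partial}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cZ{\mathcal{Z}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Hartree solitary waves up to time $h^{-5/2}$]{Hartree solitary waves in a slowly varying potential up to time $h^{-5/2}$}
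\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hartree equation in $\R^3$ with potential $V(x)=W(hx)$ and data within $\eps\ll\sqrt h$ of a soliton in $H^1$. Datchev--Ventura described the solution for times of order $|\log h|/h$. We prove that if $W\in C^{9/2}$, then up to time $ch^{-1/2}(\eps+h^2)^{-1}$ the solution is a modulated soliton with $L^2$ error $\Oh(\eps+h^2)$. For $\eps\le h^2$ this time is of order $h^{-5/2}$. The $H^1$ error is larger by at most a factor $\sqrt{1+ht}$. Nothing is assumed about the classical flow or the spectrum of the linearization. For $\eps\le h^2$ and $W$ in a bounded subset of $C^k$, $3\le k\le 9/2$, the $L^2$ error stays $\Oh(h^2)$ for times of order $h^{2-k}$, and we show that this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of solutions to
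\begin{equation}\label{hartree}
i\D_tu=-\tfrac12\Delta u+V(x)u-\left(|x|^{-1}*|u|^2\right)u,\qquad u(0)=u_0\in H^1(\R^3;\C),
\end{equation}
where $V(x)=W(hx)$ is real and $h>0$ is small. Let $\eta$ be the positive radial $H^1$ solution of
\begin{equation}\label{ground}
-\tfrac12\Delta\eta-\left(|x|^{-1}*\eta^2\right)\eta=-\lambda\eta
\end{equation}
(see \cite{lie,len}), with $\lambda>0$ fixed by the normalization $\|\eta\|_{L^2}^2=2$. For $g=(a,v,\gamma)\in\R^3\times\R^3\times\R$ and $\mu>0$ put
\[
(g\cdot f)(x)=e^{i\gamma}e^{iv\cdot(x-a)}f(x-a),\qquad \eta_\mu(x)=\mu^2\eta(\mu x).
\]
The functions $g\cdot\eta_\mu$ are the \emph{solitons}. Their effective motion is governed by
\[
\ol V(a)=\frac12\int V\Big(a+\frac x\mu\Big)\eta^2\,dx,\qquad
V^\sharp(a)=\ol V(a)-\frac1{2\mu}\int x\cdot\nabla V\Big(a+\frac x\mu\Big)\eta^2\,dx.
\]
Datchev--Ventura \cite{dv} showed that, for $W\in C^3$, data within $h^2$ of a soliton stay within $\Oh(h^{2-\delta})$ of a soliton in $H^1$ for times of order $\delta|\log h|/h$. Our main theorem replaces the logarithm by a power of $1/h$. Here $C^k$ consists of functions which are bounded together with their derivatives up to order $k$, and is the H\"older space when $k$ is not an integer.

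\begin{thm}\label{t:main}
Fix $k\in[3,9/2]$ and $c_1>0$. There are $c,C>0$, depending only on $k$ and $c_1$, with the following property. Let $\|W\|_{C^k}+|v_0|\le c_1$, $g_0=(a_0,v_0,0)$ and $T\ge0$, and set
\[
\eps=\|u_0-g_0\cdot\eta\|_{H^1},\qquad \rho=\eps+h^2+h^kT,\qquad \mu=\tfrac12\|u_0\|_{L^2}^2 .
\]
Suppose that
\begin{equation}\label{range}
\rho\,(1+hT)\le c\sqrt h .
\end{equation}
Then there is a $C^1$ curve $g(t)=(a(t),v(t),\gamma(t))$, with $|g(0)-g_0|\le C\eps$, such that for $0\le t\le T$
\begin{equation}\label{error}
\|u(t)-g(t)\cdot\eta_\mu\|_{L^2}\le C\rho,\qquad
\|u(t)-g(t)\cdot\eta_\mu\|_{H^1}\le C\rho\sqrt{1+hT},
\end{equation}
and
\begin{equation}\label{odes}
\dot a=v+\Oh(\rho^2),\quad \dot v=-\nabla\ol V(a)+\Oh(\rho^2),\quad
\dot\gamma=\tfrac12|v|^2+\lambda\mu^2-V^\sharp(a)+\Oh(\rho^2).
\end{equation}
Moreover, for $0\le t_1\le t_2\le T$,
\begin{equation}\label{newton}
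\Big|v(t_2)-v(t_1)+\int_{t_1}^{t_2}\nabla\ol V(a)\,dt\Big|\le C\rho^2\big(1+h(t_2-t_1)\big).
\end{equation}
\end{thm}

Estimate \eqref{newton} says that the error in Newton's equation is smaller by a factor $h$ on average than it is pointwise. Three special cases allow a direct comparison with \cite{dv}.
\begin{itemize}
\item If $k=9/2$ and $\eps\le h^2$, the $L^2$ error is $\Oh(h^2)$ up to time $ch^{-5/2}$. The $H^1$ error is $\Oh(h^{2-\delta})$ up to time $ch^{-1-2\delta}$, for $0\le\delta\le3/4$.
\item If $k=3$ and $\eps\le h^2$, as in \cite[Theorem 1]{dv}, the $H^1$ error is $\Oh(h^{2-\delta})$ up to time $ch^{-1-2\delta/3}$, for $0\le\delta\le9/8$.
\item If $k=3$ and $\eps=h^{1/2+\delta_0}$ with $0<\delta_0<3/4$, as in \cite[Theorem 2]{dv}, the $L^2$ error is $\Oh(\eps)$ up to time $ch^{-1-\delta_0}$.
\end{itemize}

The second theorem removes the error terms from \eqref{odes}, at a cost determined by the stability of the classical orbit. Let $\Psi_s$ be the flow of $\dot a=v$, $\dot v=-\nabla\ol V(a)$, written in the slow variables $(ha,v)$ and $s=ht$.

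\begin{thm}\label{t:exact}
In the setting of Theorem \ref{t:main}, let $\bar g=(\bar a,\bar v,\bar\gamma)$ solve \eqref{odes} without the error terms, with $\bar g(0)=g(0)$. Suppose that $|D\Psi_s(q)|\le\Gamma$ for $0\le s\le hT$ and for all $q$ within distance $\sqrt h$ of $\{(h\bar a(t),\bar v(t)):0\le t\le T\}$. Then
\[
\|u(t)-\bar g(t)\cdot\eta_\mu\|_{H^1}\le C\rho\sqrt{1+hT}+C\,\Gamma\rho^2(h^{-1}+T),\qquad 0\le t\le T.
\]
\end{thm}

Let $\eps\le h^2$. One may always take $\Gamma=e^{ChT}$, and for $k=3$ this gives the error $\Oh(h^2|\log h|^{3/2})$ up to time $c|\log h|/h$. If $k=9/2$ and $\Gamma=\Oh(1+hT)$, the error tends to zero whenever $T=o(h^{-5/2})$. This applies to regular bounded orbits of a radial potential; see Section \ref{s:exact}. When $\eps=0$ we have $g(0)=g_0$ and $\mu=1$. When $\eps>0$ the initial parameters have to be adjusted in any result of this kind, including that of \cite{dv}: already for $V=0$, changing $v_0$ by $h^2$ moves the soliton by $h$ at time $1/h$.

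The Newtonian motion of solitary waves was established by Bronski--Jerrard \cite{bj}, Fr\"ohlich--Tsai--Yau \cite{fty} and Fr\"ohlich--Gustafson--Jonsson--Sigal \cite{fgjs}. Logarithmic times were reached by Abou Salem \cite{a} and Holmer--Zworski \cite{hz}. The latter also obtained the $h^2$ accuracy, and their method underlies \cite{dv}. Later results of d'Avenia--Squassina \cite{ds} for \eqref{hartree}, and of Ardila--Carles \cite{ac} for the cubic--quintic equation, give errors $\Oh(h)$ for times $\Oh(1/h)$. For longer times, Jonsson--Fr\"ohlich--Gustafson--Sigal \cite{jfgs} obtain the error $\Oh(\eps+h)$ up to time at most $h^{-3/2}$, for orbits of small energy in a convex confining potential. Bambusi--Maspero \cite{bm} reach all polynomial times in a different regime: the potential is small and of Schwartz class, the nonlinearity is local, and the linearization is assumed to have no internal modes or threshold resonances. For \eqref{hartree} there are infinitely many internal modes; see Lemma \ref{l:eigen}, and \cite{hmt} for numerics.

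The logarithm in \cite{hz,dv} arises because the potential accelerates the radiation relative to the soliton, so that the linearized energy changes at relative rate $h$. We use instead a quadratic form at the level of $L^2$. Far from the soliton it is a multiple of the mass, on which the potential has no effect. Its time derivative contains cubic terms, and bounding them by their size would stop at time $1/\rho$, which is at best $h^{-2}$. We gain a further factor $h^{-1/2}$ as follows. The cubic terms involving the continuous spectrum away from its threshold are small on average, by a local decay estimate valid for every $W$. All other cubic terms either oscillate or cancel, by the choice of the quadratic form.

Several ingredients are borrowed. The symplectic decomposition and the leading corrector come from \cite{hz,dv}, and the nondegeneracy of $\eta$ from Lenzmann \cite{len}. We diagonalize the linearized equation by a Bogoliubov transformation, and prove local decay by Mourre's method \cite{m}. Building an almost invariant from modified frequencies which respect all resonances is an idea from finite dimensional averaging; see Benettin--Galgani--Giorgilli \cite{bgg} and Gauckler--Hairer--Lubich \cite{ghl}.

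Our last theorem shows that the term $h^kT$ in $\rho$ is necessary.

\begin{thm}\label{t:sharp}
There are $\xi,v_0\in\R^3$ and $c>0$ such that, for all small $\kappa>0$, the solution of \eqref{hartree} with $V(x)=\kappa\cos(\xi\cdot x)$ and $u_0=e^{iv_0\cdot x}\eta$ satisfies
\[
\inf_{g,\mu}\|u(t)-g\cdot\eta_\mu\|_{L^2}\ge c\kappa t,\qquad \kappa^{-1/3}\le t\le c\kappa^{-7/12}.
\]
\end{thm}

For $\kappa=h^k$, the function $W=V(\cdot/h)$ is bounded in $C^k$ uniformly in $h$. For any $M\ge1$ and small $h$, the error at time $Mh^{2-k}$ is then at least $cMh^2$. Hence, for every $k\in[3,9/2]$, the time for which the $L^2$ error is $\Oh(h^2)$ uniformly on bounded subsets of $C^k$ is exactly of order $h^{2-k}$. In particular the exponent $5/2$ is optimal in $C^{9/2}$. We do not know whether it can be increased for smoother $W$, or whether the factor $\sqrt{1+hT}$ in \eqref{error} is needed.

The paper is organized in the following way.
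\begin{itemize}
\item Section \ref{s:ham} sets up the symplectic decomposition and the equations for the parameters.
\item Section \ref{s:spec} diagonalizes the linearized operator and studies its eigenvalues, its continuous spectrum and its resonances.
\item Section \ref{s:evol} estimates the remainder and proves Theorem \ref{t:main}.
\item Sections \ref{s:exact} and \ref{s:sharp} prove Theorems \ref{t:exact} and \ref{t:sharp}.
\item Appendices \ref{a:eta} and \ref{a:wp} collect standard weighted estimates and facts about the Cauchy problem.
\end{itemize}

\section{Hamiltonian equations of motion}\label{s:ham}

We write $(f_1,f_2)=\int f_1\bar f_2$ and $\la f_1,f_2\ra=\re(f_1,f_2)$. Adjoints of real-linear operators, and gradients of functionals, refer to $\la\cdot,\cdot\ra$. The $L^2$ norm is $\|\cdot\|$, and $H^{s,N}$ is the space with norm $\|f\|_{s,N}=\|\la x\ra^Nf\|_{H^s}$. We put
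\[
p=-i\nabla,\qquad \Phi f=|x|^{-1}*f,\qquad \phi=\Phi(\eta^2).
\]
In this section and in Section \ref{s:evol} we assume $\|u_0\|^2=2$, so that $\mu=1$. This is no restriction in Theorem \ref{t:main}. Indeed $\mu=1+\Oh(\eps)$, and $\mu^{-2}u(t/\mu^2,x/\mu)$ has mass $2$ and solves \eqref{hartree} with potential $\mu^{-2}V(x/\mu)$. The rescaling changes $c_1$, $\eps$ and $T$ by at most bounded factors, and undoing it gives \eqref{error}--\eqref{newton} for general $\mu$.

\subsection{The symplectic projection}
The linearization at $\eta$ is $\cL w=L_+\re w+iL_-\im w$, where
\[
L_-=-\tfrac12\Delta+\lambda-\phi,\qquad L_+f=L_-f-2\eta\Phi(\eta f).
\]
Let $e_0=(2+x\cdot\nabla)\eta$ and $e_0^*=\eta$, and for $j=1,2,3$ let $e_j=-\D_j\eta$ and $e_j^*=x_j\eta$. Integration by parts gives $\la e_j,e_l^*\ra=\delta_{jl}$ for $0\le j,l\le3$. From \eqref{ground} and its symmetries,
\begin{equation}\label{kernel}
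L_+e_0=-2\lambda e_0^*,\qquad L_-e_0^*=0,\qquad L_+e_j=0,\qquad L_-e_j^*=e_j\quad(j=1,2,3).
\end{equation}
On real functions define $\Pi_+f=f-\sum_{j=0}^3\la f,e_j^*\ra e_j$ and $\Pi_-=\Pi_+^*$. Then $\Pi w=\Pi_+\re w+i\Pi_-\im w$ projects onto the symplectic complement of the tangent space to the manifold of solitons. By \eqref{kernel},
\begin{equation}\label{commute}
L_+\Pi_+=\Pi_-L_+,\qquad L_-\Pi_-=\Pi_+L_-.
\end{equation}
We quote one spectral fact, which follows from Lenzmann's nondegeneracy theorem \cite[Theorem 4]{len} and is stated in \cite[Proposition 3.1]{dv}:
\begin{equation}\label{coercive}
\la\cL w,w\ra\ge c\|w\|_{H^1}^2\qquad\text{for all } w\in H^1\text{ with }\Pi w=w.
\end{equation}

\subsection{The equations for the parameters}
A function $u$ which is close in $L^2$ to the set $\{g\cdot\eta\}$ can be written as
\begin{equation}\label{decomp}
u=g\cdot(\eta+w),\qquad \la\re w,e_j^*\ra=0\ \ (1\le j\le3),\qquad \la\im w,e_j\ra=0\ \ (0\le j\le3),
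\end{equation}
with $\|w\|\le C\inf_{g'}\|u-g'\cdot\eta\|$. This is the usual application of the implicit function theorem (compare \cite[Proposition 5.1]{fgjs}): the action is unitary, the test functions are Schwartz, and the Jacobian at $u=\eta$, $g=0$ is invertible because $\la e_j,e_l^*\ra=\delta_{jl}$. Among decompositions with $\|w\|$ small, \eqref{decomp} is unique up to adding a multiple of $2\pi$ to $\gamma$. Along a solution of \eqref{hartree} the curve $g(t)$ is $C^1$, and in Theorem \ref{t:main} we have $|g(0)-g_0|+\|w(0)\|_{H^1}\le C\eps$.

Conservation of mass gives $2\la w,\eta\ra=-\|w\|^2$, so that
\begin{equation}\label{mass}
w=\Pi w-\tfrac12\|w\|^2e_0.
\end{equation}
Conservation of energy gives $\|(p+v)(\eta+w)\|=\|\nabla u\|\le C$. Pairing with $\eta$ shows that $|v|\le C$ for as long as $\|w\|$ is small.

Observe that $V^\sharp(a)=\int V(a+x)\eta e_0\,dx$, and define
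\[
U=U_a[V](x)=V(a+x)-V^\sharp(a)-x\cdot\nabla\ol V(a).
\]
Then $\la U\eta,e_j\ra=0$ for $0\le j\le3$. The map $V\mapsto U_a[V]$ is linear and annihilates affine functions, and $\D_a^\alpha U_a[V]=U_a[\D^\alpha V]$. Hence
\begin{equation}\label{Ubound}
\la x\ra^{-1}|U_a[V]|+|\nabla U_a[V]|\le C\min\big(\|\nabla V\|_{L^\infty},\ \la x\ra\|\nabla^2V\|_{L^\infty}\big).
\end{equation}
Set
\[
X_0=\dot\gamma-v\cdot\dot a+\tfrac12|v|^2-\lambda+V^\sharp(a),\qquad X_1=\dot a-v,\qquad X_2=\dot v+\nabla\ol V(a),
\]
and write $X=X_0+iX_1\cdot\nabla+X_2\cdot x$ and $|X|=|X_0|+|X_1|+|X_2|$.

\begin{lem}\label{l:mod}
With $\cN(w)=\Phi(|w|^2)\eta+2\Phi(\eta\re w)w$, we have
\begin{equation}\label{weq}
i\D_tw=\cL w+(U+X)(\eta+w)-\cN(w)-\Phi(|w|^2)w.
\end{equation}
If $\|w\|$ is small, then $|X|\le C(h^2\|w\|+\|w\|^2)$.
\end{lem}

\begin{proof}
Substituting \eqref{decomp} in \eqref{hartree} and using \eqref{ground} gives \eqref{weq}. Pair its real part with $e_0,\dots,e_3$ and its imaginary part with $e_1^*,e_2^*,e_3^*$. The left side and $U\eta$ contribute zero, and $X\eta$ contributes $X_0$, $X_2$ and $-X_1$. By \eqref{kernel} and \eqref{decomp}, the only contribution of $\cL w$ is $-2\lambda\la w,\eta\ra=\lambda\|w\|^2$. The other terms are $\Oh((h^2+|X|)\|w\|+\|w\|^2)$ by \eqref{Ubound} and \eqref{conv1}.
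\end{proof}

\section{Spectral estimates}\label{s:spec}

Nothing in this section depends on $V$ or $h$. Let $\cK$ be the algebra of real-linear operators $K$ such that $K$ and $K^*$ are bounded from $H^{0,-N}$ to $H^{1,N}$ for every $N$.

\subsection{Diagonalization}

\begin{prop}\label{p:diag}
There are real-linear operators $\cZ,\cT\in1+\cK$, and a complex-linear self-adjoint operator
\[
\Omega=L_-+K_0\ge c>0,\qquad K_0\in\cK,
\]
commuting with rotations and with complex conjugation, such that
\begin{equation}\label{ZT}
\cT\cZ=\Pi,\qquad \Pi\cT=\cT,\qquad \cZ\Pi=\cZ,\qquad \cZ i=i\cT^*,\qquad \cZ i\cL=i\Omega\cZ .
\end{equation}
The operators $\cT$ and $\cT^*$ preserve real functions, and $\ker\cT$ is finite dimensional.
\end{prop}

\begin{proof}
On real functions put
\[
A=\Pi_-L_+\Pi_++\sum_{j=0}^3\la\cdot,e_j^*\ra e_j^*,\qquad B=\Pi_+L_-\Pi_-+\sum_{j=0}^3\la\cdot,e_j\ra e_j .
\]
These differ from $L_+$ and $L_-$ by finite rank operators with Schwartz kernels. In particular $A-B\colon L^2\to H^{2,N}$ for all $N$. By \eqref{coercive}, both quadratic forms are equivalent to the squared $H^1$ norm. By \eqref{commute}, $A\Pi_+=\Pi_-L_+$ and $B\Pi_-=\Pi_+L_-$.

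Let $E=(B^{1/2}AB^{1/2})^{1/2}$, where the product is defined by its form on $H^2$. Since $cB^2\le E^2\le CB^2$ and the square root is operator monotone, the forms of $E$ and $B$ are equivalent. Thus $B^{-1/2}EB^{-1/2}$ is bounded, positive and invertible. Let $S$ be its positive square root. Then $S^2BS^2=A$ as forms on $H^1$.

Differentiate $\la(E-B)e^{-tE}f_1,e^{-tB}f_2\ra$ in $t$, use $E^2-B^2=B^{1/2}(A-B)B^{1/2}$, and integrate over $t>0$. After replacing $f_j$ by $B^{-1/2}f_j$, the result is
\[
S^2-1=\int_0^\infty e^{-tB}(A-B)\,B^{1/2}e^{-tE}B^{-1/2}\,dt .
\]
Here $\|B^{1/2}e^{-tE}B^{-1/2}\|\le Ce^{-ct}$. The semigroup $e^{-tB}$ is uniformly bounded on $H^{0,N}$ by Lemma \ref{l:weights}. It has norm $\Oh(t^{-3/4})$ from $H^2$ to $H^{7/2}$, because the domain of $B^2$ is $H^4$. Hence $S^2-1$ maps $L^2$ to $H^{7/2}\cap H^{0,N}$ for all $N$.

The same is true of $S^{\pm1}-1$, which is $S^2-1$ times a bounded function of $S$. These operators are symmetric, so duality and interpolation give
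\[
S^{\pm1}-1\colon H^{s,-N}\to H^{s+3,N},\qquad -3\le s\le0,\quad N\ge0 .
\]
Therefore $\Omega=SBS=S^{-1}AS^{-1}$, extended complex-linearly, has the stated form. Finally let $\mathcal Sw=S\re w+iS^{-1}\im w$, and put $\cZ=\mathcal S\Pi$ and $\cT=\Pi\mathcal S^{-1}$. The identities \eqref{ZT} follow on separating real and imaginary parts. For instance, the last one reads $S\Pi_+L_-=\Omega S^{-1}\Pi_-$ and $S^{-1}\Pi_-L_+=\Omega S\Pi_+$.
\end{proof}

\subsection{Eigenvalues}
By Weyl's theorem the essential spectrum of $\Omega$ is $[\lambda,\infty)$. Write $P_\omega=\mathbf 1_{\{\omega\}}(\Omega)$ and $P_\infty=0$.

\begin{lem}\label{l:eigen}
Counted with multiplicity, $\Omega$ has infinitely many eigenvalues in $(0,\lambda)$ and finitely many in $(\lambda,\infty)$. If $\omega\ne\lambda$ then $P_\omega\in\cK$.
\end{lem}

\begin{proof}
Take any finite dimensional space of test functions supported in an annulus, and dilate it by a large factor $R$. Since $\phi\ge c\la x\ra^{-1}$, the form of $\Omega-\lambda$ is at most $CR^{-2}-cR^{-1}<0$ on its unit sphere. This gives infinitely many eigenvalues below $\lambda$. If $\Omega\psi=\omega\psi$ with $\omega<\lambda$, then $\psi=(-\frac12\Delta+\lambda-\omega)^{-1}(\phi-K_0)\psi$, and $\psi\in H^{2,N}$ by induction on $N$.

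For $\omega>\lambda$ we use weighted radial energies, in the spirit of Kato \cite{k}. By rotation invariance the eigenspace has an orthonormal basis of real functions $\psi=r^{-1}\varphi(r)Y$, where $Y$ is a normalized spherical harmonic of some degree $l$. Then
\[
\varphi''+q\varphi=f,\qquad q=2(\omega-\lambda)+2\phi-l(l+1)r^{-2},\qquad r^{-1}fY=2K_0\psi .
\]
In particular $\int_0^\infty\la r\ra^Nf^2\,dr\le C_N\|\psi\|_{0,-1}^2$. For large $r$, the function $J=(\varphi'^2+q\varphi^2)^{1/2}$ is square integrable and satisfies $|J'|\le Cr^{-2}J+|f|$. Gronwall's inequality from infinity gives $J(r)\le C\int_r^\infty|f|=\Oh(r^{-N})$ for all $N$. Hence $\psi\in H^{1,N}$ for all $N$.

We now derive bounds which are uniform in $\omega$ and $l$. For $n=1,2$,
\[
\big(r^n(\varphi'^2+q\varphi^2)\big)'=nr^{n-1}\varphi'^2+(r^nq)'\varphi^2+2r^nf\varphi' .
\]
Integrate over $(0,\infty)$. The boundary term at $0$ vanishes along a sequence, because $\varphi'$ and $\varphi/r$ are square integrable. Completing the square gives $\int(r^nq)'\varphi^2\le\int r^{n+1}f^2$. Since $(r\phi)'\ge0$, we have $(rq)'\ge2(\omega-\lambda)$ and $(r^2q)'\ge2r\phi\ge cr/\la r\ra$. The case $n=1$ therefore gives $\omega\le C$, and so $\|\psi\|_{H^1}\le C$. The case $n=2$ gives $1=\|\psi\|\le C\|\psi\|_{0,-1}$. As $H^1$ embeds compactly in $H^{0,-1}$, an orthonormal family with these two properties is finite.
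\end{proof}

Let $\cQ$ be the set of real linear combinations of $1$, of the $P_\omega$ with $\omega\ne\lambda$, and of the operators $\chi(\Omega)$ with $\chi$ real, smooth and $|\chi^{(n)}(\omega)|\le C_n\la\omega\ra^{-1/2-n}$ for all $n$.

\begin{lem}\label{l:comm}
If $Q\in\cQ$ and $m$ is a real function with $|\nabla m|+|\nabla^2m|\le\ell$, then $\|[Q,m]\|_{L^2\to H^1}\le C_Q\ell$. Consequently $Q$ is bounded on $H^{0,\pm1}$ and on $H^{1,1}$, and
\begin{equation}\label{half}
\|\Omega^{1/2}f\|_{0,-1}\le C\|f\|_{1,-1},\qquad f\in H^1.
\end{equation}
\end{lem}

\begin{proof}
We may assume $m(0)=0$ and, replacing $m$ by $n\arctan(m/n)$ with $n\to\infty$, that $m$ is bounded. Since $|m|\le\ell|x|$, the bound holds for $P_\omega\in\cK$, and $\|[\Omega,m]\|_{H^1\to L^2}\le C\ell$. Also $\|(\Omega-z)^{-1}\|_{L^2\to H^1}\le C\la z\ra^{1/2}|\im z|^{-1}$. Therefore
\[
\|[(\Omega-z)^{-1},m]\|_{L^2\to H^1}\le C\ell\la z\ra|\im z|^{-2}.
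\]
The Helffer--Sj\"ostrand formula \cite[Section 2.2]{da} writes $\chi(\Omega)$ as the integral over $\C$ of $(\Omega-z)^{-1}$ against a function of size $\Oh(|\im z|^2\la z\ra^{-7/2})$. This proves the commutator bound.

The weighted bounds follow from the case $m=\la x\ra$ and duality. The same case shows that $\Omega^{-1/2}\colon H^{0,1}\to H^{1,1}$, and dually that $\Omega^{-1/2}\colon H^{-1,-1}\to H^{0,-1}$. Composing with $\Omega\colon H^{1,-1}\to H^{-1,-1}$ gives \eqref{half}.
\end{proof}

\subsection{A positive commutator}
For a smooth real vector field $b$ let $D_b=\frac12(b\cdot p+p\cdot b)$. Commutators with $D_b$ are understood as forms on $H^1$. We need $b$ to be bounded, since then the external potential will contribute only $\Oh(h)$.

\begin{prop}\label{p:mourre}
For each $\omega\in(\lambda,\infty]$ there are a neighborhood $I\subset(\lambda,\infty]$ of $\omega$, with no eigenvalues in $I\setminus\{\omega\}$, and a vector field $b$, bounded with all its derivatives, such that
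\[
\la i[\Omega,D_b]f,f\ra\ge c\|f\|_{1,-1}^2
\]
for all $f\in H^1$ in the range of $\mathbf 1_{I\setminus\{\omega\}}(\Omega)$.
\end{prop}

\begin{proof}
For the field $b(x)=x$ we have
\[
i[\Omega,D_x]=p^2+x\cdot\nabla\phi+i[K_0,D_x]=2(\Omega-\lambda)+K_1,
\]
where $K_1\la x\ra$ is bounded on $L^2$. So $K_1$ is bounded on $L^2$ and compact from $H^1$ to $L^2$. If $\omega<\infty$, it follows that $\|K_1\mathbf 1_{I'\setminus\{\omega\}}(\Omega)\|\to0$ as the interval $I'$ shrinks to $\omega$. If $\omega=\infty$, we use only that $K_1$ is bounded. In both cases there is a neighborhood $I'$ of $\omega$ such that
\begin{equation}\label{strict}
\la i[\Omega,D_x]\psi,\psi\ra\ge c\|\psi\|_{H^1}^2\quad\text{for $\psi\in H^1$ in the range of }\mathbf 1_{I'\setminus\{\omega\}}(\Omega).
\end{equation}
By Lemma \ref{l:eigen} we may assume that $I'\setminus\{\omega\}$ contains no eigenvalue. Choose a smooth $\chi$ supported in $I'$ and equal to $1$ on a smaller neighborhood $I$, and put $Q=\chi(\Omega)(1-P_\omega)\in\cQ$. Then $Qf=f$.

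For large $R$ let
\[
b(x)=R\arctan(|x|/R)\,\frac x{|x|},\qquad m=\la x/R\ra^{-1},\qquad \psi=mf .
\]
The symmetric matrix $\nabla b$ satisfies $\nabla b\ge m^2$. Moreover $|\Delta\operatorname{div}b|\le CR^{-2}m^2$ and $|\Delta m|\le CR^{-2}m$. Hence
\[
\la i[\tfrac12p^2,D_b]f,f\ra=\int(\nabla b)\nabla f\cdot\nabla\bar f-\frac14\int(\Delta\operatorname{div}b)|f|^2\ge\|\nabla\psi\|^2-CR^{-2}\|\psi\|^2 .
\]
Next, $|m^{-2}b-x|\le C|x|^2/R$ and $|\nabla\phi|\le C\la x\ra^{-2}$, so $m^{-2}b\cdot\nabla\phi=x\cdot\nabla\phi+\Oh(1/R)$. The function $m^{-1}-1$ and the coefficients of $m^{-1}D_b-D_x$ are $\Oh(\la x\ra^2/R)$. Since $K_0\in\cK$, it follows that $m^{-1}[K_0,D_b]m^{-1}-[K_0,D_x]$ has norm $\Oh(1/R)$ on $L^2$. Altogether,
\[
\la i[\Omega,D_b]f,f\ra\ge\la i[\Omega,D_x]\psi,\psi\ra-CR^{-1}\|\psi\|^2 .
\]
Finally, $\psi-Q\psi=m[Q,m^{-1}]\psi$ has $H^1$ norm at most $CR^{-1}\|\psi\|$, by Lemma \ref{l:comm}. Applying \eqref{strict} to $Q\psi$, we find that the right side is at least $(c-CR^{-1})\|\psi\|_{H^1}^2$. It remains to fix $R$ large.
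\end{proof}

\subsection{Resonances}\label{s:res}
Let $\Sigma$ consist of $\lambda$ and the eigenvalues of $\Omega$. By Lemma \ref{l:eigen}, $\Sigma$ is a compact subset of $(0,\infty)$ which accumulates only at $\lambda$, and only from below. Call $(\omega_1,\omega_2,\omega_3)\in\Sigma^3$ a \emph{resonant triple} if $\omega_1+\omega_2=\omega_3$.

\begin{lem}\label{l:triples}
There are finitely many resonant triples.
\end{lem}

\begin{proof}
Otherwise there is a sequence of distinct resonant triples in which each entry is either constant or strictly increasing to $\lambda$. If $\omega_3$ is constant, then so are $\omega_1$ and $\omega_2$, a contradiction. If $\omega_3$ increases to $\lambda$, then $\omega_1,\omega_2\le\lambda-\min\Sigma$. Both are then constant, which is again a contradiction.
\end{proof}

Let $\Sigma_0$ be the finite set of numbers other than $\lambda$ which occur in a resonant triple. Define the modified frequency by $\nu(\omega)=\omega$ for $\omega\in\Sigma_0$ and $\nu(\omega)=\lambda$ for all other real $\omega$. Thus
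\begin{equation}\label{nu}
\nu(\Omega)=\lambda+\sum_{\omega\in\Sigma_0}(\omega-\lambda)P_\omega
\end{equation}
is bounded, positive and invertible. For use in Section \ref{s:sharp}, fix an eigenvalue $\omega_*\in(0,\lambda)\setminus\Sigma_0$ with a real normalized eigenfunction $\psi_*$ such that $\cT\psi_*\ne0$. This is possible because $\ker\cT$ is finite dimensional.

There is $d>0$ such that, for $1\le n\le3$, $\omega_j\in\Sigma$ and $\sigma_j=\pm1$,
\begin{gather}
\sum_{j=1}^n\sigma_j\nu(\omega_j)\ne0\quad\Longrightarrow\quad\Big|\sum_{j=1}^n\sigma_j\omega_j\Big|\ge d,\label{gap}\\
|\sigma_1\omega_1+\sigma_2\omega_2+\sigma_3\omega_*|\ge d.\label{gap2}
\end{gather}
Indeed, $\nu$ fixes each entry of each resonant triple, so $\sum\sigma_j\omega_j=0$ implies $\sum\sigma_j\nu(\omega_j)=0$. Since $\nu$ is locally constant on $\Sigma$, the subset of $\Sigma^n$ where $\sum\sigma_j\nu(\omega_j)\ne0$ is compact. This gives \eqref{gap}. The sum in \eqref{gap2} never vanishes because $\omega_*\notin\Sigma_0$, and compactness applies again.

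Choose a real $\chi_0\in C_c^\infty\big((\lambda-d/10,\lambda+d/10)\setminus\Sigma_0\big)$ which equals $1$ near $\lambda$, and put
\[
Q_\lambda=\chi_0(\Omega),\qquad Q_\omega=(1-\chi_0(\omega))P_\omega\quad(\omega\in\Sigma\setminus\{\lambda\}),\qquad Q_c=1-\sum_{\omega\in\Sigma}Q_\omega .
\]
Only finitely many $Q_\omega$ are nonzero. All of these operators belong to $\cQ$, and $1-Q_c\colon L^2\to H^1$. We have
\begin{equation}\label{pieces}
\nu(\Omega)Q_c=\lambda Q_c,\qquad \nu(\Omega)Q_\omega=\nu(\omega)Q_\omega,\qquad \Omega Q_\omega=(\omega+\Theta_\omega)Q_\omega .
\end{equation}
Here $\Theta_\omega=0$ for $\omega\ne\lambda$, and $\Theta_\lambda=\chi_1(\Omega)$, where $\chi_1\in C_c^\infty$ is real, $\chi_1(\omega)=\omega-\lambda$ on the support of $\chi_0$, and $|\chi_1|\le d/5$. By Lemma \ref{l:comm}, for a large fixed $R$,
\begin{equation}\label{theta}
\|\la x/R\ra^{-1}\Theta_\omega f\|\le\tfrac d4\|\la x/R\ra^{-1}f\| .
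\end{equation}
Finally, $Q_c=((1-\chi_0)\mathbf 1_{\R\setminus\Sigma})(\Omega)$ has spectral support in a compact subset of $(\lambda,\infty]$. A partition of unity gives a finite decomposition
\begin{equation}\label{Qc}
Q_c=\sum_j\wt\chi_j(\Omega)(1-P_{\omega_j}),
\end{equation}
in which each term belongs to $\cQ$, and $\wt\chi_j$ is supported in the neighborhood of $\omega_j\in(\lambda,\infty]$ provided by Proposition \ref{p:mourre}.

\section{Reparametrized evolution and proof of Theorem \ref{t:main}}\label{s:evol}

By Appendix \ref{a:wp} we may assume $u_0\in H^2\cap H^{0,1}$. Then $w$ is continuous with values in this space and $C^1$ with values in $L^2$, which justifies the computations below. The constants depend only on $k$ and $c_1$. In the next proposition, and in the lemmas leading to its proof, $\rho$ is a free parameter.

\begin{prop}\label{p:apriori}
Let $h$ be small and $h^2\le\rho\le h^{1/2}$. Suppose that \eqref{decomp} holds on $[0,T]$ with
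\begin{equation}\label{boot}
\|w(0)\|_{H^1}\le\rho,\qquad \|w(t)\|\le\rho,\qquad \|w(t)\|_{H^1}\le h^{1/2}.
\end{equation}
Then \eqref{newton} holds, and for $0\le t\le T$
\begin{align}
\|w(t)\|^2&\le C\big(\|w(0)\|^2+h^4+h^k\rho T+\rho^3h^{-1/2}(1+hT)\big),\label{L2}\\
\|w(t)\|_{H^1}^2&\le C\rho^2(1+hT).\label{H1}
\end{align}
\end{prop}

Before proving this, we deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\rho=\eps+h^2+h^kT$. Condition \eqref{range} implies $h^{3/2}\le c$, so $h$ is small. We apply Proposition \ref{p:apriori} with $M\rho$ in place of $\rho$, where $M$ is large and $c\le M^{-3}$. On any interval $[0,T']\subset[0,T]$ on which \eqref{boot} holds, \eqref{range} gives
\[
\|w\|^2\le C\rho^2(1+M+cM^3),\qquad \|w\|_{H^1}^2\le CM^2\rho^2(1+hT)\le CM^2c^2h .
\]
For $M$ large these bounds are at most $(M\rho)^2/4$ and $h/4$. By continuity, \eqref{decomp} and \eqref{boot} persist on all of $[0,T]$. Since $|v|\le C$, we obtain \eqref{error} and \eqref{newton}. Lemma \ref{l:mod} gives \eqref{odes}.
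\end{proof}

For the rest of the section we assume the hypotheses of Proposition \ref{p:apriori}. Thus $|X|\le C\rho^2\le Ch$. Put $\wt U=U+X_2\cdot x$. By \eqref{Ubound},
\begin{equation}\label{Ut}
\la x\ra^{-1}|\wt U|+|\nabla\wt U|+|\nabla^2\wt U|\le Ch .
\end{equation}
The letter $\cR$ denotes any term with $\|\cR\|\le C\rho^2h^{1/2}$. For $1\le n\le3$, a $C^1$ family $\cB_t$ of bounded $\R$-multilinear forms in $n$ variables on $H^{0,-1}$ is called \emph{admissible} if
\[
\|\cB_t\|+h^{-1/2}\|\D_t\cB_t\|\le C\rho^{3-n}.
\]

\subsection{The equation for the remainder}
Let $z=\cZ w$.

\begin{lem}\label{l:yeq}
There is $\zeta(t)$, with $\|\zeta\|_{H^1}\le Ch^2$, such that $y=z-\zeta$ solves
\begin{equation}\label{yeq}
i\D_ty=(\Omega+\wt U)y+G+\cR,\qquad G=\nabla\cH_t(y)+G_1 .
\end{equation}
Here $\cH_t(y)=\sum_{n=1}^3\cH^n_t(y,\dots,y)$, where the forms $\cH_t^n$ are real valued and admissible, and
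\[
\|G_1\|_{1,1}\le Ch^k,\qquad \|G\|_{1,1}\le C\rho h^{1/2}.
\]
\end{lem}

\begin{proof}
Multiply \eqref{weq} by $-i$ and apply $\cZ$. Since $\Pi(iX\eta)=0$, \eqref{ZT} gives
\[
i\D_tz=\Omega z+\cT^*\big[U\eta+(U+X)w-\cN(w)-\Phi(|w|^2)w\big].
\]
By \eqref{boot} and \eqref{conv3}, the terms $(X_0+iX_1\cdot\nabla)w$ and $\Phi(|w|^2)w$ are of type $\cR$. By \eqref{mass}, $w=\cT z-\frac12\|w\|^2e_0$. As $\cN$ is a bounded quadratic map on $L^2$ by \eqref{conv1}, replacing $w$ by $\cT z$ in the remaining terms costs another $\cR$. So does replacing $\cT^*(X_2\cdot x)\cT z$ by $(X_2\cdot x)z$, because $\cT-1\in\cK$. Therefore
\begin{equation}\label{zeq}
i\D_tz=(\Omega+\wt U)z+F_a+K_az-\nabla\cC(z)+\cR,
\end{equation}
where
\[
F_a=\cT^*(U\eta),\qquad K_a=\cT^*U\cT-U,\qquad \cC(z)=\int\Phi(\eta\re\cT z)\,|\cT z|^2,
\]
and $\nabla\cC(z)=\cT^*\cN(\cT z)$. The operator $K_a$ is symmetric, and \eqref{Ubound} gives
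\begin{equation}\label{Ka}
\|K_a\|_{H^{0,-1}\to H^{1,1}}\le Ch^2,\qquad \|\D_aK_a\|_{H^{0,-1}\to H^{0,1}}\le Ch^3 .
\end{equation}
Since $\Pi\cT=\cT$, we have $\int\eta\re\cT f=0$ for every $f$. So \eqref{conv2} shows that $\cC$ is a bounded cubic form on $H^{0,-1}$. By \eqref{conv1} and the product rule,
\begin{equation}\label{gradC}
\|\nabla\cC(z)\|_{1,1}\le C\|z\|\,\|z\|_{H^1}\le C\rho h^{1/2}.
\end{equation}

We now remove $F_a$. Let $V_1$ be the convolution of $V$ with a fixed real Schwartz function whose Fourier transform is $1$ near the origin. Taylor's formula gives
\[
|\nabla(V-V_1)|\le Ch^k,\qquad |\D^\alpha V_1|\le C_\alpha h^{\min(|\alpha|,k)} .
\]
Hence $F_a^1=\cT^*(U_a[V_1]\eta)$ satisfies, by \eqref{Ubound},
\[
\|F_a-F_a^1\|_{1,1}\le Ch^k,\qquad \|\D_a^\alpha F_a^1\|_{0,N}\le C_{\alpha,N}h^{\min(2+|\alpha|,k)} .
\]
Let $\cD=v\cdot\D_a-\nabla\ol V(a)\cdot\D_v$, and define functions of $(a,v)$ by
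\[
\zeta_0=-\Omega^{-1}F_a^1,\qquad \zeta_1=i\Omega^{-1}\cD\zeta_0,\qquad \zeta_2=i\Omega^{-1}\cD\zeta_1,\qquad \zeta=\zeta_0+\zeta_1+\zeta_2 .
\]
Then $\Omega\zeta+F_a^1-i\cD\zeta=-i\cD\zeta_2$. The terms of $\cD^3F^1_a$ have the forms $v^3\D_a^3F_a^1$, $v\,\nabla\ol V\,\D_a^2F_a^1$ and $v\,\nabla^2\ol V\,\D_aF_a^1$, and each is $\Oh(h^k)$. By Lemma \ref{l:weights}, in every $H^{2,N}$ we have
\[
\zeta=\Oh(h^2),\qquad \D_{a,v}\zeta=\Oh(h^3),\qquad \cD\zeta_2=\Oh(h^k).
\]
Along $(a(t),v(t))$ it follows that $\dot\zeta=\cD\zeta+\Oh(h^3\rho^2)=\Oh(h^3)$. Substituting $z=\zeta+y$ in \eqref{zeq} gives \eqref{yeq} with $G_1=F_a-F_a^1-i\cD\zeta_2$ and
\[
\cH_t(y)=\la(U+K_a)\zeta,y\ra+\tfrac12\la K_ay,y\ra-\cC(\zeta+y)+\cC(\zeta).
\]
The part of $\cH_t$ of degree $n$ has norm $\Oh(h^{2(3-n)})$, and its time derivative has norm $\Oh(h^{2(3-n)+1})$. Since $h^2\le\rho$, it is admissible. The bound on $G$ follows from \eqref{Ka}, \eqref{gradC} and $h^3\le\rho h^{1/2}$.
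\end{proof}

Note that $\|y\|\le C\rho$ and $\|y\|_{H^1}\le Ch^{1/2}$.

\subsection{Local decay}

\begin{lem}\label{l:decay}
Let $Q\in\cQ$, $Y=Qy$, and let $b$ be bounded with all its derivatives. Then
\begin{equation}\label{virial}
\Big|\frac d{dt}\la D_bY,Y\ra-\la i[\Omega,D_b]Y,Y\ra\Big|\le C\big(h\rho^2+h^{1/2}\rho\|Y\|_{0,-1}\big).
\end{equation}
Moreover, for $0\le t_1\le t_2\le T$,
\begin{equation}\label{decay}
\int_{t_1}^{t_2}\|Q_cy\|_{0,-1}^2\,dt\le C\rho^2\big(1+h(t_2-t_1)\big).
\end{equation}
\end{lem}

\begin{proof}
We have $i\D_tY=(\Omega+\wt U)Y+[Q,\wt U]y+QG+Q\cR$. So the difference on the left of \eqref{virial} equals
\[
-\int b\cdot\nabla\wt U\,|Y|^2-2\la Y,iD_b[Q,\wt U]y\ra-2\la Y,iD_bQG\ra-2\la D_bY,iQ\cR\ra .
\]
The first two terms are $\Oh(h\rho^2)$, by \eqref{Ut} and Lemma \ref{l:comm}. The third is at most $C\|Y\|_{0,-1}\|G\|_{1,1}$. The fourth is at most $C\|y\|_{H^1}\|\cR\|\le Ch\rho^2$. This proves \eqref{virial}.

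Now let $Q'$ be one of the terms in \eqref{Qc}, and take $b$ from Proposition \ref{p:mourre}. Let $Q=\Omega^{-1/2}Q'\in\cQ$. Then $\|Y\|_{H^1}\le C\rho$, so $|\la D_bY,Y\ra|\le C\rho^2$. Proposition \ref{p:mourre} and \eqref{virial} give
\[
\frac d{dt}\la D_bY,Y\ra\ge\frac c2\|Y\|_{1,-1}^2-Ch\rho^2 .
\]
By \eqref{half}, $\|Q'y\|_{0,-1}\le C\|Y\|_{1,-1}$. Integrating in time and summing over $Q'$ proves \eqref{decay}.
\end{proof}

By the Cauchy--Schwarz inequality, \eqref{decay} implies
\begin{equation}\label{decay1}
\int_0^T\|Q_cy\|_{0,-1}\,dt\le C\rho h^{-1/2}(1+hT).
\end{equation}

\subsection{Oscillating terms}
Call $f\in C^1([0,T];L^2)$ a \emph{wave of frequency} $\omega\in\Sigma$ if
\[
\|f\|_{0,-1}\le C\rho,\qquad \|i\D_tf-(\omega+\Theta_\omega)f\|_{0,-1}\le C\rho h^{1/2}.
\]
By \eqref{yeq}, \eqref{pieces} and Lemma \ref{l:comm}, $Q_\omega y$ is such a wave, because $\|\wt Uy\|_{0,-1}\le Ch\rho$.

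A form has \emph{type} $\sigma\in\{\pm1\}^n$ if it is complex-linear in the $j$th variable when $\sigma_j=1$, and antilinear when $\sigma_j=-1$. By splitting into linear and antilinear parts in each variable, we write any admissible form as $\cB=\sum_\sigma\cB^\sigma$, with $\cB^\sigma$ admissible, complex valued and of type $\sigma$.

\begin{lem}\label{l:osc}
Let $\cB_t$ be admissible of type $\sigma$, and let $f_j$ be waves of frequencies $\omega_j$ with $|\sum\sigma_j\omega_j|\ge d$. Then
\[
\Big|\int_0^t\cB_s(f_1,\dots,f_n)\,ds\Big|\le C\rho^3(1+h^{1/2}T),\qquad 0\le t\le T.
\]
\end{lem}

\begin{proof}
On bounded forms of type $\sigma$ define
\[
(\Lambda\cB)(f_1,\dots,f_n)=\Big(\sum_j\sigma_j\omega_j\Big)\cB(f_1,\dots,f_n)+\sum_j\sigma_j\cB(f_1,\dots,\Theta_{\omega_j}f_j,\dots,f_n).
\]
Give $H^{0,-1}$ the equivalent norm in \eqref{theta}. The second sum is then an operator of norm at most $3d/4$, so $\Lambda$ is invertible by a Neumann series. The form $\wt\cB_t=\Lambda^{-1}\cB_t$ is admissible, and the equations for the $f_j$ give
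\[
i\frac d{dt}\big[\wt\cB_t(f_1,\dots,f_n)\big]=\cB_t(f_1,\dots,f_n)+\Oh(\rho^3h^{1/2}).
\]
Since $\wt\cB_t(f_1,\dots,f_n)=\Oh(\rho^3)$, the lemma follows by integration.
\end{proof}

\subsection{Proof of Proposition \ref{p:apriori}}

\emph{The $L^2$ bound.} Let $I=\frac12\la\nu(\Omega)y,y\ra$, which is comparable to $\|y\|^2$. Since $\nu(\Omega)$ commutes with $\Omega$,
\[
\dot I=\la i\nu(\Omega)y,\ \wt Uy+\nabla\cH_t(y)+G_1+\cR\ra .
\]
We first treat $\wt U$. By \eqref{nu}, $\la i\nu(\Omega)y,(X_2\cdot x)y\ra=\la i(\nu(\Omega)-\lambda)y,(X_2\cdot x)y\ra=\Oh(\rho^4)$. Let $P=\sum_{\omega\in\Sigma_0}P_\omega$ and $U'=U-(1-P)U(1-P)$. Since $(1-P)\nu(\Omega)=\lambda(1-P)$ and $U$ is real,
\[
\la i\nu(\Omega)y,Uy\ra=\la i\nu(\Omega)y,U'y\ra .
\]
Each term of $U'=PU+UP-PUP$ contains $P\in\cK$. So by \eqref{Ubound} the form $\frac12\la U'y,y\ra$ is admissible, and we add it to $\cH_t^2$. This yields
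\[
\dot I=\sum_{n=1}^3\sum_{j=1}^n\cH_t^n(y,\dots,i\nu(\Omega)y,\dots,y)+\Oh(h^k\rho+\rho^3h^{1/2}),
\]
with $i\nu(\Omega)y$ in the $j$th place.

Insert $y=Q_cy+\sum_\omega Q_\omega y$ in every place and use \eqref{pieces}. A term containing $Q_cy$ is $\Oh(\rho^2\|Q_cy\|_{0,-1})$, and its integral is bounded by \eqref{decay1}. The other terms add up to a finite sum of expressions
\[
i\Big(\sum_{j=1}^n\sigma_j\nu(\omega_j)\Big)\,(\cH_t^n)^\sigma(Q_{\omega_1}y,\dots,Q_{\omega_n}y).
\]
By \eqref{gap}, each of these either vanishes or is covered by Lemma \ref{l:osc}. Hence
\[
|I(t)-I(0)|\le C\big(h^k\rho T+\rho^3h^{-1/2}(1+hT)\big).
\]
Since $\|y(0)\|\le C(\|w(0)\|+h^2)$ and $\|w\|\le C(\|y\|+h^2+\rho^2)$, this proves \eqref{L2}.

\emph{Newton's equation.} Let $\cP(f)=\la pf,f\ra$. By \eqref{decomp}, $\cP(u)=2v+\cP(w)$. The momentum identity gives
\[
\frac d{dt}\cP(u)=-\int\nabla V(a+x)|\eta+w|^2\,dx=-2\nabla\ol V(a)+\Oh(h\rho^2).
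\]
For the term linear in $w$ we expanded $\nabla V$ to first order at $a$, and used $\la w,\eta\ra=\Oh(\rho^2)$, $\la w,x\eta\ra=0$ and $h^3\rho\le h\rho^2$.

The function $w-Q_cy=(1-\cZ)w+\zeta+(1-Q_c)y$ has $H^1$ norm $\Oh(\rho)$. Therefore $\cP(w)-\cP(Q_cy)=\Oh(\rho^2)$, and
\[
\wt v=\tfrac12\big(\cP(u)-\cP(Q_cy)\big)\qquad\text{satisfies}\qquad|\wt v-v|\le C\rho^2 .
\]
Apply \eqref{virial} with $Q=Q_c$ and constant $b$. Since $|\nabla\phi|\le C\la x\ra^{-2}$ and $K_0\in\cK$, we have $|\la i[\Omega,p]f,f\ra|\le C\|f\|_{0,-1}^2$. Hence $|\frac d{dt}\cP(Q_cy)|\le C(h\rho^2+\|Q_cy\|_{0,-1}^2)$. By \eqref{decay},
\begin{equation}\label{vt}
\int_{t_1}^{t_2}\Big|\frac{d\wt v}{dt}+\nabla\ol V(a)\Big|\,dt\le C\rho^2\big(1+h(t_2-t_1)\big),
\end{equation}
and \eqref{newton} follows.

\emph{The $H^1$ bound.} We have
\[
\frac d{dt}\Big(\frac12|\wt v|^2+\ol V(a)\Big)=\wt v\cdot\Big(\frac{d\wt v}{dt}+\nabla\ol V(a)\Big)+\nabla\ol V(a)\cdot(\dot a-\wt v),
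\]
and the last term is $\Oh(h\rho^2)$. By \eqref{vt}, $\frac12|v|^2+\ol V(a)$ changes by at most $C\rho^2(1+hT)$ on $[0,T]$.

Now insert \eqref{decomp} in the conserved energy $\mathcal E_V$ of Appendix \ref{a:wp}. By \eqref{ground} and \eqref{decomp}, the terms linear in $w$ are $2(V^\sharp(a)-\lambda)\la w,\eta\ra+2\la w,U\eta\ra=\Oh(\rho^2)$. Using \eqref{conv1} and \eqref{conv3} for the higher order terms, we get
\[
\mathcal E_V(u)=\mathcal E_0(\eta)+|v|^2+2\ol V(a)+\tfrac12\|\nabla w\|^2+\Oh(\rho^2+\rho\|\nabla w\|).
\]
Comparing the times $0$ and $t$, and using $\|w(0)\|_{H^1}\le\rho$, gives \eqref{H1}. \qed

\section{Proof of Theorem \ref{t:exact}}\label{s:exact}

Let $\delta=\Gamma\rho^2(1+hT)$. We may assume $\delta\le h$, because $u$ and $\bar g\cdot\eta_\mu$ are bounded in $H^1$. Write $\mathsf a=ha$, and let $\wt\Psi_s$ be the exact flow in the variables $(\mathsf a,v,h\gamma)$ and $s=ht$.

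We first check that $|D\wt\Psi_s|\le C\Gamma$ wherever $|D\Psi_s|\le\Gamma$ is assumed. The increment of $h\gamma$ is
\[
\int_0^s\big(\tfrac12|v|^2-\ol V\big)\,ds'+\lambda\mu^2s+\int_0^s(\ol V-V^\sharp)\,ds' .
\]
The first integral is the classical action, and its differential is $v(s)\cdot d\mathsf a(s)-v(0)\cdot d\mathsf a(0)=\Oh(\Gamma)$. Since $\int x\eta^2=0$, we have $\nabla_{\mathsf a}(\ol V-V^\sharp)=\Oh(h^2)$. So the last integral has differential $\Oh(h^3T\,\Gamma)=\Oh(\Gamma)$.

Given $t\le T$, divide $[0,ht]$ into $n\le1+hT$ intervals of equal length $\tau\le1$. Let $q_j$ be the value at $s=j\tau$ of the curve $(ha,v,h\gamma)$ from Theorem \ref{t:main}. By \eqref{newton} and the first and third equations of \eqref{odes}, on each interval this curve satisfies the integral equation for $\wt\Psi$ with error $\Oh(\rho^2)$. Gronwall's inequality gives $|q_{j+1}-\wt\Psi_\tau(q_j)|\le C\rho^2$. For $m\le n$,
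\[
q_m-\wt\Psi_{m\tau}(q_0)=\sum_{j=0}^{m-1}\Big[\wt\Psi_{(m-j-1)\tau}(q_{j+1})-\wt\Psi_{(m-j-1)\tau}\big(\wt\Psi_\tau(q_j)\big)\Big].
\]
By induction on $m$, this is at most $Cm\Gamma\rho^2\le C\delta$. Indeed, the inductive hypothesis places $q_{j+1}$ and $\wt\Psi_\tau(q_j)$ within $C'\delta\le\sqrt h$ of $\wt\Psi_{(j+1)\tau}(q_0)$, where the derivative bound applies.

Thus $|g(t)-\bar g(t)|\le C\delta/h$. For bounded $v$ the map $g\mapsto g\cdot\eta_\mu$ is Lipschitz into $H^1$, so the theorem follows from \eqref{error}. \qed

We now justify the example in the introduction. Fix a radial $W\in C^{9/2}$ and a point $(ha_0,v_0)$ whose orbit under $W$ has nonzero angular momentum and oscillates between two simple radial turning points. The function $\ol V(\cdot/h)$ is radial and tends to $W$ in $C^3$ on compact sets. For $q$ near the orbit we therefore have $\Psi_{\tau(q)}(q)=R(q)q$, where $\tau(q)$ is the radial period and $R(q)$ is a rotation about the angular momentum. Both are constants of motion and are $C^1$ in $q$, uniformly for small $h$. Differentiating $\Psi_s(q)=R(q)^n\Psi_{s-n\tau(q)}(q)$, with $n$ chosen so that $s-n\tau(q)$ is bounded, gives $|D\Psi_s|\le C(1+s)$.

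\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

We drive the internal mode $\psi_*$ of Section \ref{s:res} at its own frequency. The function $\eta\,\cT\psi_*$ is real, nonzero and rapidly decaying, and it is orthogonal to $1$ and to $x$. Choose $\xi$ with
\[
\beta=\int e^{i\xi\cdot x}\eta\,\cT\psi_*\,dx\ne0 .
\]
Then $\xi\ne0$, and we choose $v_0$ with $\xi\cdot v_0=\omega_*$.

Put $h=\kappa^{1/3}$ and $k=3$, so that $W=V(\cdot/h)$ is bounded in $C^3$. Let $h^{-1}\le T\le\delta h^{-7/4}$, where $\delta$ is small. Then \eqref{range} holds with $\eps=0$. By the proof of Theorem \ref{t:main}, all the estimates of Section \ref{s:evol} hold on $[0,T]$ with $\rho$ comparable to $h^3T$. With constants independent of $\delta$,
\begin{equation}\label{sizes}
\rho^2h^{1/2}\le C\delta^2h^3,\qquad \rho^2hT^2\le C\delta^4,\qquad \rho hT\le C .
\end{equation}

\emph{The soliton stays in resonance.} By \eqref{odes} and \eqref{newton},
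\[
\dot a-v_0=-\int_0^t\nabla\ol V(a)\,ds+\Oh(\rho^2hT),
\]
and $\nabla\ol V(a)$ is a fixed multiple of $h^3\xi\sin(\xi\cdot a)$. This first gives $\dot a-v_0=\Oh(\rho)$. Hence
\[
\omega_*\int_0^t\sin(\xi\cdot a)\,ds=\int_0^t\sin(\xi\cdot a)\,\xi\cdot\dot a\,ds+\Oh(\rho T)=\Oh(1+\rho T),
\]
which improves the bound to $\dot a-v_0=\Oh(h^3+\rho^2hT)$. Since $a(0)=0$, \eqref{sizes} gives
\begin{equation}\label{phase}
|\xi\cdot a(t)-\omega_*t|\le C(\rho+\delta^4).
\end{equation}

\emph{The mode grows.} Let $Z(t)=e^{i\omega_*t}(z(t),\psi_*)$, so that $Z(0)=0$. We have
\[
(F_a,\psi_*)=\int V(a+x)\,\eta\,\cT\psi_*\,dx=h^3\re(\beta e^{i\xi\cdot a}).
\]
All derivatives of this $V$ are $\Oh(h^3)$. Therefore $\la x\ra^{-1}U$, $K_a$ and $\zeta$ are $\Oh(h^3)$, and \eqref{zeq} gives
\[
i\dot Z=h^3e^{i\omega_*t}\re(\beta e^{i\xi\cdot a})-\big(\nabla\cC(y),e^{-i\omega_*t}\psi_*\big)+\Oh(\rho^2h^{1/2}).
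\]
By \eqref{phase}, the integral of the first term over $[0,T]$ is $h^3T\big(\bar\beta/2+\Oh(T^{-1}+\rho+\delta^4)\big)$.

The real and imaginary parts of the second term are $-3\rho^{-1}\cC(y,y,f)$, where $\cC$ now denotes the symmetric trilinear form and $f$ is $\rho e^{-i\omega_*t}\psi_*$ or $i\rho e^{-i\omega_*t}\psi_*$. In both cases $f$ is a wave of frequency $\omega_*$. Decompose $y=Q_cy+\sum Q_\omega y$. The terms containing $Q_cy$ are bounded by \eqref{decay1}, and by \eqref{gap2} all the others are covered by Lemma \ref{l:osc}. As $hT\ge1$, the integral of the second term is $\Oh(\rho^2h^{1/2}T)$. With \eqref{sizes} we conclude that, for small $\delta$ and $h$,
\[
C\|w(T)\|\ge|Z(T)|\ge h^3T\big(\tfrac12|\beta|-C(T^{-1}+\rho+\delta^2)\big)\ge\tfrac14|\beta|\kappa T .
\]

It remains to compare $\|w(T)\|$ with $\ell=\|u(T)-g\cdot\eta_\mu\|$ for arbitrary $g$ and $\mu$. We may assume that $\ell$ is small. Since $\|u(T)\|^2=2$ and $\|\eta_\mu\|^2=2\mu$, we have $|\mu-1|\le C\ell$, and so $\|u(T)-g\cdot\eta\|\le C\ell$. The bound and the uniqueness stated after \eqref{decomp} give $\|w(T)\|\le C\ell$. \qed

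\appendix

\section{Properties of $\eta$ and weighted estimates}\label{a:eta}

The function $\eta$ is smooth and all its derivatives decay exponentially \cite[Proposition A.1]{dv}. So $\phi$ is smooth with bounded derivatives. Newton's formula
\[
r\phi(r)=4\pi\int_0^\infty\min(r,s)\,s\,\eta(s)^2\,ds
\]
shows that $(r\phi)'\ge0$, that $\phi$ is comparable to $\la x\ra^{-1}$, and that $|\nabla\phi|\le C\la x\ra^{-2}$.

For a fixed Schwartz function $\varphi$ we have
\begin{gather}
|\Phi(\varphi f)|\le C\la x\ra^{-1}\|f\|_{0,-1},\qquad \|\varphi\,\Phi f\|\le C\|f\|_{L^1},\label{conv1}\\
|\Phi(\varphi f)|\le C\la x\ra^{-2}\|f\|_{0,-1}\quad\text{if }\textstyle\int\varphi f=0,\label{conv2}\\
\|\Phi(|f|^2)\|_{L^\infty}\le2\|f\|\,\|\nabla f\|.\label{conv3}
\end{gather}
The first bound in \eqref{conv1} is the Cauchy--Schwarz inequality, and the second follows from it by duality. For \eqref{conv2}, subtract $\la x\ra^{-1}$ from the kernel and use
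\[
\big||x-x'|^{-1}-\la x\ra^{-1}\big|\le C\la x'\ra\la x\ra^{-1}|x-x'|^{-1}.
\]
Estimate \eqref{conv3} follows from Hardy's inequality.

\begin{lem}\label{l:weights}
Let $L=L_-+K\ge c>0$, where $K\in\cK$ is symmetric. For each integer $N\ge0$, $L^{-1}$ is bounded from $H^{0,N}$ to $H^{2,N}$, and $e^{-tL}$ is bounded on $H^{0,N}$ uniformly in $t\ge0$.
\end{lem}

\begin{proof}
Let $m=\la x/R\ra^N$. Then $mLm^{-1}-L$ has norm $\Oh(1/R)$ from $H^1$ to $L^2$. For large $R$, the operator $mLm^{-1}\colon H^2\to L^2$ is therefore invertible, and its quadratic form has nonnegative real part. Both claims follow.
\end{proof}

\section{Well-posedness}\label{a:wp}

We use the following standard facts; see \cite[Chapters 4--6]{c}. For $V\in C^3$ and $u_0\in H^1$, equation \eqref{hartree} has a unique solution in $C(\R;H^1)\cap C^1(\R;H^{-1})$. It depends continuously on $u_0$ in $C([0,T];H^1)$ for each $T$. The mass and the energy
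\[
\mathcal E_V(u)=\frac12\|\nabla u\|^2+\int V|u|^2-\frac12\int\Phi(|u|^2)|u|^2
\]
are conserved, and $\frac d{dt}\la pu,u\ra=-\int\nabla V|u|^2$. By \eqref{conv3}, $\sup_t\|u(t)\|_{H^1}$ is bounded in terms of $\|u_0\|_{H^1}$ and $\|V\|_{L^\infty}$. If $u_0\in H^2\cap H^{0,1}$, then $u\in C(\R;H^2\cap H^{0,1})\cap C^1(\R;L^2)$.

To pass to general data in Theorem \ref{t:main}, fix $h$ and $T$ and approximate $u_0$ in $H^1$ by Schwartz functions of the same mass. The solutions converge in $C([0,T];H^1)$, and the parameters in \eqref{decomp} converge uniformly. Hence \eqref{error} and \eqref{newton} pass to the limit. Lemma \ref{l:mod}, which holds for $H^1$ solutions, then gives \eqref{odes}.

\end{document}
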